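\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}

\title{Gaussian maps for arbitrary line bundles on a general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal degree bound for the surjectivity of the $k$-th
Gaussian map on a general curve of large genus $g$: the map is onto
for all pairs of line bundles of degrees at least $2g+k$ and
$2g+k+1$. It remains onto down to degree $(1+\epsilon)g$, provided
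that both bundles separate divisors of a certain bounded degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge 2$ with
canonical bundle $K$, and let $L,M$ be line bundles on $C$. By a
theorem of Mumford \cite{Mu}, the multiplication map
$$H^0(L)\otimes H^0(M)\rightarrow H^0(L\otimes M)$$
is onto as soon as $\deg L\ge 2g$ and $\deg M\ge 2g+1$.

Multiplication is the restriction of sections of $L\boxtimes M$ to
the diagonal $\Delta\subset C\times C$. Restriction to $(k+1)\Delta$
gives a map
$$\mu_k:H^0(L)\otimes H^0(M)\rightarrow H^0(J^kL\otimes M),\qquad
s\otimes t\mapsto j^k(s)\otimes t,$$
where $J^kL$ is the bundle of $k$-jets of $L$. It induces the $k$-th
Gaussian map
$$\gamma_k:\ker\mu_{k-1}\rightarrow H^0(L\otimes M\otimes K^k),
\qquad \gamma_0=\mu_0.$$
When $\deg L+\deg M>0$, the map $\mu_k$ is onto if and only if
$\gamma_0,\dots,\gamma_k$ all are. These maps were studied by Wahl
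\cite{W1}, \cite{W2} in connection with deformations of cones and
curves on $K3$ surfaces; see \cite{L2} for a survey.

The search for an analogue of Mumford's theorem began in \cite{W2}.
Bertram, Ein and Lazarsfeld \cite[Theorem 1.7]{BEL} proved that
$\gamma_k$ is onto on every curve if both degrees are at least
$(k+1)(g+1)$ and their sum is at least $(k+1)(2g+2)+2g-1$. For $k=1$
this is optimal because of hyperelliptic curves, which leaves the
problem of finding the right bound on a general curve. Improvements
for general curves, mainly with $k=1$, are due to Paoletti \cite{P}
and Lopez \cite{L1}. For the single pair $L=M=K$, surjectivity on a
general curve of large genus was proved in \cite{CHM} for $k=1$, in
the optimal range in \cite{CCM} for $k=2$, and in \cite{R} for all
$k$.

For arbitrary pairs and large genus, the best bound that we know how
to extract from the literature is roughly $2g+(k+1)\sqrt g$. It
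follows from Kodaira vanishing on $C\times C$ and Kouvidakis' nef
classes \cite{K}. That method cannot remove the term in $\sqrt g$, as
the divisor involved has negative self-intersection when both degrees
are $2g+o(\sqrt g)$. We determine the exact bound.

\begin{Thm}\label{sharp}
Fix $k\ge 0$ and let $C$ be a general curve of sufficiently large
genus $g$. Then $\gamma_0,\dots,\gamma_k$ are onto for all line
bundles $L,M$ on $C$ with
$$\deg L\ge 2g+k,\qquad \deg M\ge 2g+k+1.$$
There is no curve on which either bound can be lowered.
\end{Thm}

In lower degree, surjectivity can fail because of special secant
planes. We show that nothing else goes wrong until the degree is
close to $g$. Recall that $L$ is $(n-1)$-very ample if
$H^0(L)\rightarrow H^0(L|_D)$ is onto for every effective divisor $D$
of degree $n$.

\begin{Thm}\label{main}
Fix integers $k\ge 0$, $q\ge 1$ and let $C$ be a general curve of
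sufficiently large genus $g$. Then $\gamma_0,\dots,\gamma_k$ are onto
for all line bundles $L,M$ on $C$ that have degree at least
$(1+\frac1q)g$ and are $(2q(k+1)-1)$-very ample.
\end{Thm}

In both statements a single Zariski open subset of $\mathcal M_g$
works for all $L$ and $M$. The range of degrees in \ref{main} is
asymptotically the largest possible. Indeed, a line bundle of degree
$g$ on a general curve has at most $\sqrt g+1$ sections, so for two
such bundles the source of $\mu_1$ is smaller than its target, which
has dimension $4g$. Our proof does not give an explicit lower bound
for the genus.

As in the work of Green and Lazarsfeld \cite{GL} on normal
generation, we take a functional vanishing on the image of $\mu_k$
and show that it is supported on a divisor of small degree. For $k=0$
the functional defines a rank two vector bundle, and they find the
divisor by destabilizing that bundle. For $k>0$ the gluing data are
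differential operators and there is no such bundle. What remains of
its Petri pairing is a large matrix of differentials without
residues, of rank at most two at each point.

We study such matrices on curves whose hyperbolic metric has large
systole and a spectral gap. These exist by theorems of Mirzakhani and
Petri \cite{Mi}, \cite{MP}. Several of the tools are borrowed.
Bounding the first eigenvalue by means of balanced maps to projective
spaces and Grassmannians goes back to \cite{BLY} and \cite{AGL}. We
choose Hermitian metrics in the manner of Kempf--Ness \cite{KN} and
of operator scaling \cite{GGOW}. Lemma \ref{norms} is an analogue for
surfaces of an inequality of Brock and Dunfield \cite{BD}.

Section 2 contains a local computation and the examples showing that
\ref{sharp} is optimal. Section 3 proves a structure theorem for
matrices of differentials. Section 4 uses it to bound the support of
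the functional, and Section 5 completes the proofs.

\section{Functionals given by residues}

A differential operator $\theta$ of order at most $k$ from $L$ to
$K\otimes M^{-1}$ is a homomorphism $J^kL\rightarrow K\otimes
M^{-1}$. It pairs with a section $\xi$ of $J^kL\otimes M$ to give a
differential $\langle\theta,\xi\rangle$, and
$\langle\theta,j^k(s)\otimes t\rangle=t\,\theta(s)$.

\begin{Def}
For each $x\in C$ let $\theta_x$ be a germ at $x$ of such an operator
with meromorphic coefficients, holomorphic for all but finitely many
$x$. The family $(\theta_x)$ \emph{represents} the functional $e$ on
$H^0(J^kL\otimes M)$ given by
$$e(\xi)=\sum_x\Res_x\langle\theta_x,\xi\rangle .$$
\end{Def}

Consider a germ of order at most $m$. In a local coordinate $z$ and
local trivializations, write it as $\theta=\sum_{p\le m}f_p\,(d/dz)^p$.
On holomorphic germs define the bilinear form
$$B_\theta(s,t)=\Res\ t\,\theta(s)\,dz,$$
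and let $r(\theta)$ be its rank. Let $\nu(\theta)$ be the largest
value of $p+(\text{order of the pole of }f_p)$ among those $p$ for
which $f_p$ has a pole. If there are no poles, put $\nu(\theta)=0$.

\begin{Lem}\label{local}
Assume that $\nu=\nu(\theta)>0$.

a) $\nu$ is the least integer such that $B_\theta(s,t)=0$ whenever
the vanishing orders of $s$ and $t$ add up to at least $\nu$.

b) $r(\theta)\ge 1$ and $\nu\le r(\theta)+m$.

c) If $r(\theta)=1$, then $B_\theta$ factors through
$\cO/(z^a)\times\cO/(z^b)$ for some $a,b\le \nu$ with $a+b\le m+2$.
\end{Lem}

\begin{proof}
If the orders add up to at least $\nu$, then $t\theta(s)$ is
holomorphic. Let $c_p$ be the coefficient of $z^{p-\nu}$ in $f_p$.
For $i+j=\nu-1$,
$$B_\theta(z^i,z^j)=\sum_{p\le\min(m,\nu-1)}c_p\,i(i-1)\cdots(i-p+1).$$
This is a non-zero polynomial in $i$ of degree at most
$\min(m,\nu-1)$. It is therefore non-zero for at least
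$\max(1,\nu-m)$ values of $i$ in $[0,\nu-1]$. These entries form the
diagonal of a triangular submatrix of $(B_\theta(z^i,z^j))$, which
proves a) and b).

In c), write $B_\theta=\phi\otimes\psi$ and take $a,b$ minimal such
that $\phi$ vanishes on $(z^a)$ and $\psi$ on $(z^b)$. Then
$a+b=\nu+1$ by a), and $\nu\le m+1$ by b).
\end{proof}

\begin{Ex}\label{examples}
Fix $x\in C$. For a polynomial $h$ of degree $k$, let
$\theta_x=z^{-\nu}h(z\,d/dz)$, and put $\theta_y=0$ for $y\ne x$.
Then $B_{\theta_x}(z^i,z^j)$ equals $h(i)$ if $i+j=\nu-1$ and is zero
otherwise. Trivialize $K(\nu x)$ by $dz/z^\nu$. By the residue
theorem, its global sections have no term in $z^{\nu-1}$. Hence the
functional represented by this family vanishes on the image of
$\mu_k$ in each of the following cases.

a) $\nu=k+1$, $h(i)=i(i-1)\cdots(i-k+1)$, $L=K(\nu x)$ has degree
$2g+k-1$, and $M$ is any line bundle of degree at least $2g$.

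b) $\nu=k+2$, $h(i)=(i-1)\cdots(i-k)$, and $L=M=K(\nu x)$ have degree
$2g+k$.

The functional is not zero, because $\theta_x$ has a pole and
$H^1(J^kL\otimes M(-\nu x))=0$. So $\mu_k$ is not onto in either
case.
\end{Ex}

\section{Matrices of differentials on curves with large systole}

Give $C$ its hyperbolic metric, of area $\vol(C)=4\pi(g-1)$. Functions
are integrated against the area form. Put $\lambda=10^{-3}$. We call
$C$ \emph{$\ell$-good} if all closed geodesics have length greater
than $\ell$ and the first positive eigenvalue of the Laplacian is
greater than $\lambda$. The genus of an $\ell$-good curve tends to
infinity with $\ell$, since the curve contains an embedded disc of
radius $\ell/2$.

\begin{Lem}\label{exist}
Given $\ell$, for all large $g$ the $\ell$-good curves form a
non-empty subset of $\mathcal M_g$, open in the classical topology.
\end{Lem}

\begin{proof}
The systole and the first eigenvalue are continuous. Take a random
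curve for the Weil--Petersson measure and let $g\rightarrow\infty$.
By \cite[Theorem 4.8]{Mi} and Cheeger's inequality, its first
eigenvalue exceeds $\lambda$ with probability tending to one. By
\cite[Theorem 4.1]{MP}, the number of primitive closed geodesics of
length at most $\ell$ converges in law to a Poisson variable. So this
number is zero with probability tending to a positive limit.
\end{proof}

Let $W,U$ be finite dimensional vector spaces and $\omega$ a bilinear
map from $W\times U$ to meromorphic differentials without residues.
We view $\omega$ as a matrix, that is, a differential with values in
$\mathrm{Hom}(W,U^*)$. Let $d_x\ge 0$ be the highest order of a pole
at $x$ among the minors, of all sizes, of a local primitive of
$\omega$. It does not depend on the primitive or on the bases.

\begin{Def}
The matrix $\omega$ has \emph{type $(n,A)$} if it has rank at most
$n$ at every point other than its poles, and $\sum_xd_x\le Ag$.
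\end{Def}

This property is inherited by restrictions to subspaces of $W$ and
$U$. The goal of this section is the following result. It matters
later that $\rho$ does not depend on $\delta$.

\begin{Thm}\label{structure}
Fix $n$ and $A>0$, and put $\rho=\lceil 12A/\lambda\rceil$. For every
$\delta>0$ there is an $\ell$ with the following property. If
$\omega$ has type $(n,A)$ on an $\ell$-good curve, there are
subspaces $W'\subset W$, $U'\subset U$ of codimension at most
$\delta g$ such that on $W'\times U'$ one has $\omega=dF$, with $F$
meromorphic and
$$\rk\,(F(x)-F(y))\le\rho$$
for all $x,y$ other than poles.
\end{Thm}

For a matrix $a$, write $\|a\|$, $\|a\|_1$ and $\|a\|_\infty$ for the
Hilbert--Schmidt, trace and operator norms. For a matrix valued
one-form $\alpha$, write $\alpha_1,\alpha_2$ for its values on a
measurable orthonormal frame, and put
$|\alpha|^2=\|\alpha_1\|^2+\|\alpha_2\|^2$.

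\begin{Lem}\label{energy}
Let $C$ be $\ell$-good, $V$ a Hermitian vector space, and $\alpha$ a
smooth one-form with values in $\mathrm{End}(V)$. Let $\cG$ be a
smooth subbundle of $C\times V$ of degree $-d$ that is preserved by
$\bar\partial+\alpha^{0,1}$. Let $P$ be the orthogonal projection
onto $\cG$ and $\bar P$ its mean value. Then
$$\lambda\vol(C)\tr(\bar P-\bar P^2)\le\int|dP|^2
\le 4\pi d+4\int|\alpha|^2 .$$
\end{Lem}

\begin{proof}
We have $\int\|P-\bar P\|^2=\vol(C)\tr(\bar P-\bar P^2)$, so the
first inequality is the Poincar\'e inequality. With $z=x+iy$, put
$$E'=\int\|(1-P)P_zP\|^2dx\,dy,\qquad
E''=\int\|(1-P)P_{\bar z}P\|^2dx\,dy.$$
Then $\int|dP|^2=4(E'+E'')$, and the Chern--Weil formula gives
$E'-E''=\pi d$. By hypothesis
$(1-P)P_{\bar z}P=-(1-P)\alpha(\partial_{\bar z})P$, and so
$E''\le\frac12\int|\alpha|^2$.
\end{proof}

We first deal with exact matrices.

\begin{Prop}\label{exact}
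Let $C$ be $\ell$-good, let $\omega=dF$ with $F$ meromorphic, and put
$d=\sum d_x$. Then $\rk(F(x)-F(y))\le 6d/(\lambda(g-1))$ for all
$x,y$ other than poles.
\end{Prop}

\begin{proof}
We begin with a claim. Let $\cG\subset V\otimes\cO$ be a holomorphic
subbundle of rank $r$ and degree at least $-d$. Assume that for every
subspace $V'\subset V$ the generic rank of $\cG\cap V'$ is at most
$\frac12\dim V'$. Then
\begin{equation}\label{rankbound}
r\le \frac{3d}{\lambda(g-1)}.
\end{equation}

Fix a Hermitian metric on $V$ and let $p(x)$ be a unit vector in
$\wedge^r\cG_x$. For invertible $a$ with $\|a\|_\infty\le 1$, put
$$\Phi(a)=\frac1{\vol(C)}\int\log|(\wedge^ra)p|^2
-\frac23\log|\det a|^2 .$$
We show that $\Phi(a)\rightarrow\infty$ as $\det a\rightarrow0$. Let
$u_1,\dots,u_N$ be an orthonormal eigenbasis of $a^*a$, with
eigenvalues $e^{-2t_j}$ where $t_1\ge\dots\ge t_N\ge0$. It is enough
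to consider sequences along which this basis converges. Let $I$ be
the set of indices $j$ at which the generic rank of
$\cG\cap\langle u_1,\dots,u_j\rangle$ jumps, for the limit basis.

The Pl\"ucker coordinate $p_I$ is a holomorphic section of
$\det\cG^*$, and it is non-zero for the limit basis. Hence
$\int\log|p_I|$ is eventually bounded below along the sequence. At
most $j/2$ elements of $I$ are $\le j$, so
$\sum_{j\in I}t_j\le\frac12\sum_jt_j$. Therefore
$$\Phi(a)\ge-2\sum_{j\in I}t_j+\frac43\sum_jt_j-O(1)
\ge\frac13\sum_jt_j-O(1),$$
which tends to infinity.

So $\Phi$ has a minimum, at some $a$. Let $P$ be the projection onto
$a\cG$. Differentiating along $e^{-\epsilon X}a$, where $X\ge0$ and
$\epsilon\ge0$, gives $\tr(\bar PX)\le\frac23\tr X$. Thus
$\bar P\le\frac23$ and $\tr(\bar P-\bar P^2)\ge r/3$. Now
\ref{energy} with $\alpha=0$ proves (\ref{rankbound}).

Take $V=W\oplus U^*$. The graph of $F$ extends to a subbundle
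$\cG\subset V\otimes\cO$. Its Pl\"ucker coordinates are the minors of
$F$, so its degree is $-d$. Choose $V_0\subset V$ maximizing
$2\rk(\cG\cap V_0)-\dim V_0$. The saturated image of $\cG$ in
$(V/V_0)\otimes\cO$ has degree at least $-d$, and by maximality it
satisfies the hypothesis of the claim. So for general $x$ the
codimension of $\cG_x\cap V_0$ in $\cG_x$ obeys the bound
(\ref{rankbound}).

The annihilator $V_0^\perp$ maximizes the analogous expression for
$\cG^\perp$, which also has degree $-d$. So for general $y$ the
codimension of $\cG_y\cap V_0$ in $V_0$ obeys the same bound.
Finally, $\rk(F(x)-F(y))$ is the codimension of $\cG_x\cap\cG_y$ in
$\cG_x$, which is at most the sum of these two codimensions. The
bound extends to all $x,y$ by semicontinuity.
\end{proof}

The systole enters through the next lemma.

\begin{Lem}\label{norms}
There is an absolute constant $c_0$ such that the following holds on
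any $\ell$-good curve with $\ell>4$. If $\beta$ is a smooth closed
complex one-form and $\alpha$ is the harmonic form in its class, then
$$\sup|\alpha|\le c_0\,\ell^{-1/2}\int|\beta| .$$
\end{Lem}

\begin{proof}
We may assume that the forms are real. A harmonic form $\phi$
satisfies the mean value inequality
$|\phi(x)|^2\le c\int_{B(x,1)}|\phi|^2$, with $c$ absolute. Take
$\phi=*\alpha$. The $1$-neighbourhood of a geodesic segment of length
$t\le\ell/2$ in the universal cover embeds in $C$. So the integral of
$|\phi|^2$ along the segment is at most $2c\|\alpha\|_{L^2}^2$, and
that of $|\phi|$ is at most $\sqrt{2ct}\,\|\alpha\|_{L^2}$.

Every closed geodesic can be cut into segments of lengths between
$\ell/4$ and $\ell/2$. The period of $\phi$ along it is therefore at
most $\kappa$ times its length in absolute value, where
$\kappa=\sqrt{8c/\ell}\,\|\alpha\|_{L^2}$. Fix $x_0$ in the universal
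cover and let $\phi(\gamma)$ be the period on a deck transformation
$\gamma$. Then $|\phi(\gamma)|\le\kappa\,d(x_0,\gamma x_0)$. Hence
$$f(x)=\inf_\gamma\,\big(\kappa\,d(x,\gamma x_0)+\phi(\gamma)\big)$$
is finite and $\kappa$-Lipschitz, and $f(\gamma x)=f(x)+\phi(\gamma)$.
So $df$ descends to $C$, where it differs from $\phi$ by the
differential of a Lipschitz function. Consequently
$$\|\alpha\|_{L^2}^2=\int\beta\wedge\phi=\int\beta\wedge df
\le\kappa\int|\beta| .$$
This gives $\|\alpha\|_{L^2}\le\sqrt{8c/\ell}\int|\beta|$, and the
mean value inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $m$ be the minimum of $\codim W'+\codim U'$ over all pairs of
subspaces on which $\omega$ is exact. This is the non-commutative
rank of the matrix of cohomology classes of $\omega$ (cf.\
\cite{FR}). By \ref{exact}, it is enough to show that $m\le\delta g$.
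We assume $m>\delta g$ and bound $\ell$ in terms of $n,A,\delta$.

\smallskip
\emph{Step 1. We may assume $\dim W=\dim U=m$.} If $(W_1,U_1)$ and
$(W_2,U_2)$ attain the minimum, so do $(W_1\cap W_2,U_1+U_2)$ and
$(W_1+W_2,U_1\cap U_2)$. Hence there is a smallest subspace $W_{\min}$
occurring in a minimizing pair. If $\dim W>m$, then $W_{\min}\ne0$,
and we replace $W$ by a hyperplane not containing $W_{\min}$. This
does not change $m$, because a pair of total codimension less than
$m$ for the hyperplane would be a minimizing pair for $W$. Repeat,
and then do the same with $U$.

Put $Y=U^*$ and fix Hermitian metrics on $W$ and $Y$. Let $\alpha$ be
the matrix of harmonic forms with the same periods as $\omega$. Then
$$\omega=\alpha+dF,$$
where $F$ is single valued. Locally $F$ is the difference of a
meromorphic primitive of $\omega$ and a smooth primitive of $\alpha$.

The matrix $\alpha$ does not vanish on any pair with
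$\dim W'+\dim U'>m$. By the Hilbert--Mumford criterion it is
semistable for $SL(Y)\times SL(W)$, so its orbit stays away from
zero. Thus there is an $\epsilon_0>0$ with
\begin{equation}\label{ss}
\int|a\alpha b|^2\ge\epsilon_0\,|\det a\det b|^{2/m}
\qquad\text{for all }a\in GL(Y),\ b\in GL(W).
\end{equation}

\smallskip
\emph{Step 2. Normalization.} Put $T=16\pi A/\lambda$ and
$\tau=Tg/m\le T/\delta$. We may assume that $g$ is so large that
$\tau\le\vol(C)/2$. For $a,b$ as above and $c\in\mathrm{Hom}(W,Y)$,
put $\tilde F=aFb+c$ and
$$\Psi(a,b,c)=\int\log\det(1+\tilde F^*\tilde F)+\int|a\alpha b|^2
-\tau\log|\det a\det b|^2 .$$
The first integrand has only logarithmic singularities, so $\Psi$ is
finite and continuous. It is bounded below by (\ref{ss}).

For $\eta>0$, the function $\Psi_\eta=\Psi+\eta(\|a\|^2+\|b\|^2)$ has
compact sublevel sets. Indeed, on such a set $a$ and $b$ are bounded,
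their determinants stay away from zero, and then the first integral
bounds $c$. At a minimum point of $\Psi_\eta$, the added term is at
most $\min\Psi_\eta-\inf\Psi$, which tends to zero with $\eta$.
Choose $\eta$ so that this term is at most $Tg/2$, take a minimum
point $(a,b,c)$, and replace $\omega,\alpha,F$ by
$a\omega b,a\alpha b,\tilde F$. Put
$$R=(1+F^*F)^{-1},\qquad S=(1+FF^*)^{-1},\qquad G=FR .$$

We differentiate $\Psi_\eta$ in three ways: multiplying $b,c$ on the
right by the exponential of a Hermitian matrix, multiplying $a,c$ on
the left by one, and translating $c$. The derivatives of the
integrands are bounded, and we obtain
\begin{equation}\label{crit}
\begin{gathered}
\int(1-R)+\int\sum_i\alpha_i^*\alpha_i+\eta\,b^*b=\tau\,\mathrm{Id}_W,\\
\int(1-S)+\int\sum_i\alpha_i\alpha_i^*+\eta\,aa^*=\tau\,\mathrm{Id}_Y,
\qquad\int G=0 .
\end{gathered}
\end{equation}
Let $\xi=\tr(1-R)=\tr(1-S)$, $X=\int\xi$ and $H=\int|\alpha|^2$.
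Taking the trace of the first equation gives
\begin{equation}\label{total}
Tg/2\le X+H\le Tg .
\end{equation}

\smallskip
\emph{Step 3. A lower bound for $H$.} Locally, the graph of $F$ is
obtained from the graph of a meromorphic primitive of $\omega$ by the
smooth automorphism $(w,y)\mapsto(w,y-hw)$, where $dh=\alpha$. It
therefore extends to a smooth subbundle $\cG$ of
$C\times(W\oplus Y)$. The determinant of the projection
$\cG\rightarrow W$ vanishes to order $d_x$ at $x$, so
$\deg\cG\ge-Ag$. View $\alpha$ as taking values in
$\mathrm{End}(W\oplus Y)$. As $\bar\partial F=-\alpha^{0,1}$, the
operator $\bar\partial+\alpha^{0,1}$ preserves $\cG$.

The projection onto $\cG$ is
$$P=\begin{pmatrix}R&G^*\\G&1-S\end{pmatrix}.$$
In particular $R,S,G$ are smooth on all of $C$. By (\ref{crit}),
$\bar P$ is block diagonal and the means of $1-R$ and $1-S$ lie
between $0$ and $\frac12$. Hence $\vol(C)\tr(\bar P-\bar P^2)\ge X$,
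and \ref{energy} gives
\begin{equation}\label{dP}
\lambda X\le\int|dP|^2\le4\pi Ag+4H .
\end{equation}
So $X\le Tg/4+4H/\lambda$. With (\ref{total}) this yields
$$H\ge c_1g,\qquad c_1=\lambda T/(4\lambda+16).$$

\smallskip
\emph{Step 4. A representative of small trace norm.} The smooth
closed form $\beta=\alpha+dG$ is cohomologous to $\alpha$. We have
$dG=S\,dF\,R-G\,dF^*G$. So away from the poles
$\beta=\beta'+\beta''$, where
$$\beta'=S\omega R-G\omega^*G,\qquad
\beta''=(1-S)\alpha+S\alpha(1-R)+G\alpha^*G .$$
The matrices $1-R$, $1-S$, $G$ have Hilbert--Schmidt norm at most
$\sqrt\xi$. They and $S$ have operator norm at most one. Hence
$\|\beta''_i\|_1\le3\sqrt\xi\,\|\alpha_i\|$ and
$\|\beta''_i\|\le3\|\alpha_i\|$. The matrix $\beta'_i$ has rank at
most $2n$, so
$$\|\beta'_i\|_1\le\sqrt{2n}\,\|\beta_i-\beta''_i\|
\le\sqrt{2n}\,\big(|dP|+4|\alpha|\big).$$
By (\ref{total}), (\ref{dP}) and the Cauchy--Schwarz inequality,
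\begin{equation}\label{trace}
\int\sum_i\|\beta_i\|_1\le c_2g,
\end{equation}
where $c_2$ depends only on $n$ and $A$.

\smallskip
\emph{Step 5. Conclusion.} The non-negative operators
$$N_W=\int\sum_i(\beta_i^*\beta_i)^{1/2},\qquad
N_Y=\int\sum_i(\beta_i\beta_i^*)^{1/2}$$
have trace at most $c_2g$. Put $\kappa=4Tc_2/(c_1\delta)$. Let
$\pi_W,\pi_Y$ be the orthogonal projections onto the sums of their
eigenspaces with eigenvalue at most $\kappa$. These projections have
corank at most $c_2g/\kappa$. By (\ref{crit}), the harmonic matrix
$\hat\alpha=\pi_Y\alpha\pi_W$ satisfies
$$\int|\hat\alpha|^2\ge H-2\tau c_2g/\kappa\ge c_1g/2 .$$

Let $w,y$ be unit vectors in the images of $\pi_W,\pi_Y$. The polar
decomposition of $\beta_i$ and the Cauchy--Schwarz inequality give
$$\int\sum_i|\langle\beta_iw,y\rangle|
\le\langle N_Ww,w\rangle^{1/2}\langle N_Yy,y\rangle^{1/2}\le\kappa .$$
Applying \ref{norms} to the forms $\langle\beta w,y\rangle$, we find
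$\|\hat\alpha_i\|_\infty\le c_0\kappa\ell^{-1/2}$ everywhere. As
$\hat\alpha$ is harmonic and $\beta-\alpha$ is exact, (\ref{trace})
gives
$$c_1g/2\le\int|\hat\alpha|^2
=\int\sum_i\tr(\hat\alpha_i^*\beta_i)
\le c_0\kappa\,\ell^{-1/2}c_2g .$$
This bounds $\ell$ in terms of $n,A,\delta$.
\end{proof}

\section{Support of functionals vanishing on the image}

We shall use the rank condition in \ref{structure} as follows.

\begin{Lem}\label{hilbert}
Let $W',U'$ be as in \ref{structure}, and let $z$ be a coordinate
centred at a point that is not a pole. There are no
$s_0,\dots,s_\rho\in W'$ and $t_0,\dots,t_\rho\in U'$ with
$\omega(s_i,t_j)=(z^{i+j}+O(z^{i+j+1}))\,dz$ for all $i,j$.
\end{Lem}

\begin{proof}
The corresponding minor of $F(z)-F(0)$ would have leading term
$z^{(\rho+1)^2}\det\big(\frac1{i+j+1}\big)$, which is not zero.
\end{proof}

For a line bundle $N$ and a subspace $W\subset H^0(N)$, let
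$a_0(x)<a_1(x)<\cdots$ be the vanishing orders of $W$ at $x$. For
$m<\dim W$, define the effective divisor
$$R_m(W)=\sum_x(a_m(x)-m)\,x .$$
The next statement says that ramification of bounded order imposes
nearly independent conditions, wherever it is located.

\begin{Prop}\label{ram}
Fix $m\ge0$ and $A,\delta>0$, and let $C$ be $\ell$-good with $\ell$
sufficiently large. If $\deg N\le Ag$ and $W\subset H^0(N)$ has
dimension at least $\delta g$, then
$$\dim W\le\deg N-\deg R_m(W)-g+\delta g .$$
\end{Prop}

\begin{proof}
The Wronskian of $m+1$ independent sections in $W$ vanishes on
$R_m=R_m(W)$. Hence $\deg R_m\le(m+1)(A+m)g$. Put
$D=\sum a_m(x)x$, the sum being over the support of $R_m$. Then
$D\le(m+1)R_m$.

Let $U\subset H^0(K\otimes N^{-1}(D))$ consist of those $t$ for which
$st$ has no residues for any $s\in W$. For $x$ in the support of $D$,
the image $W_x$ of $W$ in $N|_{a_m(x)x}$ has dimension $m$. The space
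$U$ is the kernel of the residue map
$H^0(K\otimes N^{-1}(D))\rightarrow\bigoplus_xW_x^*$. By the residue
theorem, the image of this map annihilates the image of $W$ in
$\bigoplus_xW_x$. The latter has dimension at least
$\dim W-h^0(N(-D))$. Riemann--Roch now gives
\begin{equation}\label{dimU}
\dim U\ge\dim W+\deg R_m-\deg N+g-1 .
\end{equation}

The matrix $\omega(s,t)=st$ on $W\times U$ has rank at most one. In a
basis of $W$ adapted to $x$, only $m$ of its rows can have a pole at
$x$, so $d_x\le m\,a_m(x)$. Thus $\omega$ has type $(1,A')$, with
$A'$ depending only on $m$ and $A$. Apply \ref{structure} with
$\delta/2$. If $\dim U\ge\delta g-1$, then $W'$ and $U'$ have
dimension greater than $\rho$. At a general point, each of them
contains sections with vanishing orders $0,\dots,\rho$, contradicting
\ref{hilbert}. So $\dim U<\delta g-1$, and (\ref{dimU}) gives the
result.
\end{proof}

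We also need the classical description of osculating bundles, with
control of degrees. Let $\cS\subset V\otimes\cO$ be a subbundle and
put $d(\cS)=-\deg\cS\ge0$. Let $\cS^+$ be the subbundle generically
spanned by the local sections of $\cS$ and their derivatives. Let
$\cS^-$ be the kernel of the map
$\cS\rightarrow(\cS^+/\cS)\otimes K$ given by differentiation. Note
that $\cS^+=\cS$ exactly when $\cS$ is constant.

\begin{Lem}\label{osc}
a) $d(\cS^+)\le2d(\cS)+2g\rk\cS$.

b) Assume that $\rk\cS^+=\rk\cS+1$. Then there are a subspace
$Z\subset V$ with $Z\otimes\cO\subset\cS$ and a line subbundle
$N^{-1}\subset(V/Z)\otimes\cO$ with the following properties. The
bundle $\cS/(Z\otimes\cO)$ is generically spanned by the derivatives
of order less than $\rk\cS-\dim Z$ of a local generator of $N^{-1}$,
and $\deg N\le2^{\rk\cS}(d(\cS)+2g)$.
\end{Lem}

\begin{proof}
The map $\cS/\cS^-\rightarrow(\cS^+/\cS)\otimes K$ is generically an
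isomorphism. Comparing degrees,
$$d(\cS^+)+d(\cS^-)\le2d(\cS)+(2g-2)\rk(\cS^+/\cS),$$
which proves a).

In b), $\cS^-$ has corank one in $\cS$ and
$d(\cS^-)\le2d(\cS)+2g$. Since $(\cS^-)^+\subset\cS$, either $\cS^-$
is constant or $(\cS^-)^+=\cS$. In the second case $\cS^-$ again
satisfies the hypothesis of b). Iterate until a constant subbundle
$Z\otimes\cO$ appears, and let $N^{-1}$ be the quotient of the
preceding subbundle by it.
\end{proof}

\begin{Prop}\label{support}
Fix $k\ge0$, $q\ge1$ and $0<\delta\le1$, and let $C$ be $\ell$-good
with $\ell$ sufficiently large. Let $L,M$ have degrees between
$(1+\frac1q)g$ and $3g$. Then every functional $e$ vanishing on the
image of $\mu_k$ is represented by a family $(\theta_x)$ with
$\sum_x\nu(\theta_x)\le\delta g$.
\end{Prop}

\begin{proof}
In this proof the constants implicit in $O(g)$ depend only on $k$.

\smallskip
\emph{Step 1. A matrix of differentials.} Take a reduced divisor
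$D_0$ of degree $(2k+7)g$. The bundle $J^kL\otimes M(-D_0)$ is
filtered by line bundles of negative degree, so it has no sections.
Hence $e$ is a sum of functionals on the fibres at the points of
$D_0$. It is therefore represented by a family $(\theta_x)$ that has
at most simple poles on $D_0$ and is zero elsewhere.

Let $\theta_x^*$ be the formal adjoint of $\theta_x$, an operator
from $M$ to $K\otimes L^{-1}$. Integration by parts gives
$$t\,\theta_x(s)-s\,\theta_x^*(t)=d\,c_x(s,t),\qquad
c_x(s,t)=\sum_{i<k}s^{(i)}c_{x,i}(t),$$
where the $c_{x,i}$ are differential operators with poles of order at
most $k$. So for $s\in H^0(L)$ and $t\in H^0(M)$,
$$\sum_x\Res_xs\,\theta_x^*(t)=\sum_x\Res_xt\,\theta_x(s)=0 .$$
By Serre duality there is a meromorphic section $\sigma(s)$ of
$K\otimes M^{-1}$ with the same principal part as $\theta_x(s)$ at
every $x$. Likewise there is a meromorphic section $\sigma^*(t)$ of
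$K\otimes L^{-1}$ with the principal parts of the $\theta_x^*(t)$.
Choose them linearly in $s$ and $t$, and put
$$\omega(s,t)=t\,\sigma(s)-s\,\sigma^*(t).$$

This matrix has rank at most two and is holomorphic outside $D_0$.
Near $x\in D_0$ it has a primitive that differs from $c_x$ by a
holomorphic matrix. The matrix $c_x$ has rank at most $k$ and poles
of order at most $k$, so $d_x\le k^2$. Thus $\omega$ has type
$(2,A)$, with $A$ depending only on $k$.

Let $\rho$ be the constant in \ref{structure}, and put
$$m=\max(k,4\rho+2),\qquad\delta'=\frac{\delta}{4q(m+1)} .$$
Let $W'\subset H^0(L)$ and $U'\subset H^0(M)$ be the subspaces of
codimension at most $\delta'g$ given by \ref{structure}. Both have
dimension at least $g/2q$, which we may assume exceeds $m$.

\smallskip
\emph{Step 2. A differential relation between $s$ and $\sigma(s)$.}
The maps $s\mapsto s$ and $s\mapsto\sigma(s)$ define a homomorphism
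$$L^{-1}\oplus\big(K^{-1}\otimes M(-D_0)\big)\rightarrow
(W')^*\otimes\cO .$$
Let $\cS_0$ be the saturation of its image, and put
$\cS_{j+1}=\cS_j^+$. Then $d(\cS_0)=O(g)$.

Suppose that $\rk\cS_{2\rho}=4\rho+2$. At a general point we could
then prescribe the $2\rho$-jets of $s$ and $\sigma(s)$ independently.
For $0\le i,j\le\rho$, choose $s_i\in W'$ and $t_j\in U'$ with
$$s_i=O(z^{2\rho+1}),\quad\sigma(s_i)=(z^i+O(z^{2\rho+1}))dz,\quad
t_j=z^j+O(z^{j+1}).$$
These contradict \ref{hilbert}.

So $\rk\cS_{2\rho}<4\rho+2$, and some $\cS=\cS_j$ with $j\le2\rho$
has $\rk\cS^+\le\rk\cS+1$. This $\cS$ is not constant, because the
image of $L^{-1}$ lies in no proper constant subbundle and
$\rk\cS<\dim W'$. By \ref{osc} a), $d(\cS)=O(g)$.

Apply \ref{osc} b) and put $W=Z^\perp\subset W'$. For large $g$,
\begin{equation}\label{dimW}
\dim W\ge\deg L-g-2\delta'g\ge\delta'g .
\end{equation}
The inclusion $N^{-1}\subset W^*\otimes\cO$ gives a linear map
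$u:W\rightarrow H^0(N)$, where $\deg N=O(g)$. As $\cS_0\subset\cS$,
there are global differential operators $\Theta_1,\Theta_2$ of order
at most $m$, with meromorphic coefficients, such that
$$s=\Theta_1u(s),\qquad\sigma(s)=\Theta_2u(s)
\qquad\text{for all }s\in W.$$
In particular $u$ is injective.

\smallskip
\emph{Step 3. The operator $\Theta_1$ has order zero.} Let $p$ be its
order. Let $\mathcal W_j$ be the kernel of the map
$W\otimes\cO\rightarrow J^{j-1}N$ defined by $u$, with
$\mathcal W_0=W\otimes\cO$. The cokernel of
$W\otimes\cO\rightarrow J^jN$ has length $\sum_{i\le j}(a_i(x)-i)$ at
$x$, where the $a_i(x)$ are the vanishing orders of $u(W)$. Indeed,
this is the least vanishing order of the Wronskian of $j+1$ sections.
It follows that
$$\mathcal W_p/\mathcal W_{p+1}\cong N\otimes K^p\big(-R_p(u(W))\big).$$

The evaluation map $W\otimes\cO\rightarrow L$ is generically the
composite of the map to $J^pN$ with $\Theta_1$. So it vanishes on
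$\mathcal W_{p+1}$ and not on $\mathcal W_p$. This gives
$$\deg N-\deg R_p(u(W))\le\deg L-p(2g-2).$$
By \ref{ram}, applied to $u(W)$ with $\delta'$,
$$\dim W\le\deg L-p(2g-2)-g+\delta'g .$$
Comparing with (\ref{dimW}), we get $p(2g-2)\le3\delta'g$, and so
$p=0$. Therefore $\Theta=\Theta_2\Theta_1^{-1}$ is a meromorphic
differential operator from $L$ to $K\otimes M^{-1}$, of order at most
$m$, and $\sigma(s)=\Theta(s)$ for all $s\in W$.

\smallskip
\emph{Step 4. The new representative.} For every $x\in C$ put
$\theta'_x=\theta_x-\Theta$ and $r_x=r(\theta'_x)$. The left kernel
of $B_{\theta'_x}$ has codimension $r_x$, and by \ref{local} it
contains the ideal $(z^{r_x+m})$. So its elements have at most $m$
distinct vanishing orders below $r_x+m$. This kernel also contains
$W$, since $\theta'_x(s)=\theta_x(s)-\sigma(s)$ is holomorphic at $x$
for $s\in W$. Hence $\sum r_x\,x\le R_m(W)$. By \ref{ram}, applied to
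$W\subset H^0(L)$, and (\ref{dimW}),
$$\sum_xr_x\le\deg R_m(W)\le3\delta'g .$$
By \ref{local} b), the divisor $D=\sum\nu(\theta'_x)x$ has degree at
most $3(m+1)\delta'g\le\delta g$.

If $\Theta$ had order $p>k$, its symbol would equal that of
$-\theta'_x$ at each $x$. It would then be a non-zero section of
$K^{1-p}\otimes L^{-1}\otimes M^{-1}(D)$, which has negative degree.
So $\Theta$ has order at most $k$. By the residue theorem applied to
the differentials $\langle\Theta,\xi\rangle$, the family
$(\theta'_x)$ represents $e$.
\end{proof}

\section{Proof of the Theorems}

The last sentence of \ref{sharp} is Example \ref{examples}. We prove
the two surjectivity statements together, taking $q=1$ for
\ref{sharp}. Put $\delta=1/(q(q+1))$ and choose $\ell$ as in
\ref{support}.

Assume first that $\deg L,\deg M\le3g$, that $C$ is $\ell$-good, and
that $C$ satisfies the Brill--Noether theorem \cite{GH}: every line
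bundle on $C$ has $h^0\cdot h^1\le g$. Suppose that a functional
$e\ne0$ vanishes on the image of $\mu_k$. Represent it as in
\ref{support}, and put
$$D=\sum_x\nu(\theta_x)x,\qquad B=\bigoplus_xB_{\theta_x},\qquad
r=\rk B=\sum_xr(\theta_x)\ge1 .$$

Let $D_1,D_2\le D$ be effective divisors such that $B$ factors
through $H^0(L|_{D_1})\times H^0(M|_{D_2})$; for instance
$D_1=D_2=D$. The form $B$ vanishes on the product of the images of
$H^0(L)$ and $H^0(M)$. Its rank is therefore at most the sum of the
codimensions of these images, and so
\begin{equation}\label{rank}
r\le h^1(L(-D_1))+h^1(M(-D_2)).
\end{equation}
By Riemann--Roch, $h^0(L(-D_1))>g/q-\delta g=g/(q+1)$. Hence
$h^1(L(-D_1))\le q$, and in the same way $h^1(M(-D_2))\le q$. With
\ref{local} b) we conclude that
$$r\le2q,\qquad\deg D\le(k+1)r\le2q(k+1).$$

Under the hypotheses of \ref{main}, the spaces $H^0(L)$ and $H^0(M)$
map onto $H^0(L|_D)$ and $H^0(M|_D)$. Then $B=0$, a contradiction.

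Under the hypotheses of \ref{sharp}, each term on the right of
(\ref{rank}) is at most one. The first vanishes unless
$\deg D_1\ge k+2$, and the second vanishes unless $\deg D_2\ge k+3$.
There are three cases.

If $r=1$, then $\deg D\le k+1$ and both terms vanish.

If $r=2$ and $D$ is supported at one point, then $\deg D\le k+2$ by
\ref{local} b), and the second term vanishes.

If $r=2$ and $D$ is supported at two points, both local forms have
rank one. By \ref{local} c) we can choose $D_1,D_2$ with
$\deg D_1+\deg D_2\le2k+4$, and then one of the terms vanishes.

Each case contradicts (\ref{rank}). So $\mu_k$ is onto.

\smallskip
We now pass to a general curve. Consider the curves carrying a pair
$L,M$ of degrees at most $3g$ that satisfies the hypotheses of the
theorem and for which $\mu_k$ is not onto. By Chevalley's theorem
they form a constructible subset of $\mathcal M_g$. We have shown
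that it contains no $\ell$-good curve satisfying the Brill--Noether
theorem. By \ref{exist}, for large $g$ such curves form a non-empty
open set in the classical topology. So the constructible subset is
not Zariski dense, and a general curve lies outside it.

It remains to remove the bound $3g$, which we do on the same curve by
induction on $\deg L+\deg M$. The map $\mu_k$ is symmetric in $L$ and
$M$, so it is enough to treat the case $\deg L>3g$. For large $g$ and
any $x\in C$, the pair $L(-x),M$ still satisfies the hypotheses.
Intersecting $(k+1)\Delta$ with $\{x\}\times C$ gives the exact
sequence
$$0\rightarrow J^k(L(-x))\otimes M\rightarrow J^kL\otimes M
\rightarrow L|_x\otimes M|_{(k+1)x}\rightarrow0 .$$
By induction, the image of $\mu_k$ contains all sections of the first
term. It also maps onto the sections of the last term, because in
both theorems $L$ and $M$ are $k$-very ample. Hence $\mu_k$ is onto,
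and so are $\gamma_0,\dots,\gamma_k$. \qed

\end{document}
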